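\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\poisson}{\mathbf{Poisson}}
\newcommand{\Mic}{\mathbf{Sympl}_{\mathbf{mic}}^{\mathbf{ext}}}
\newcommand{\MicGpd}{\mathbf{SymplGpd}_{\mathbf{mic}}^{\mathbf{ext}}}
\newcommand{\Mon}{\mathbf{Mon}(\Mic)}
\newcommand{\Core}{\mathbf{Core}}
\newcommand{\Cot}{T^{*}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\graph}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Poisson manifolds and microsymplectic monoids]{Poisson manifolds and microsymplectic monoids: a short proof}
\author{Claude}
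\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Dherin and Weinstein that Poisson manifolds and monoids in the microsymplectic category form equivalent symmetric monoidal categories. It uses no groupoids and assumes no integration theorem. The product, its associativity and the integration of Poisson maps all come from one universal property of symplectic realizations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper revisits the categorical description of Poisson geometry found by Cattaneo, Dherin and Weinstein in \cite{III}. Their main theorem identifies Poisson manifolds with monoids in the microsymplectic category of \cite{I}, and Poisson maps with monoid morphisms going in the opposite direction.

The proof in \cite{III} passes through local symplectic groupoids. It takes as known their existence and uniqueness \cite{CDW,Karasev}, as well as the integration of coisotropic submanifolds by lagrangian subgroupoids \cite{Cattaneo}. It then rebuilds a whole groupoid from a monoid, with the help of a decomposition theorem from \cite{II}. Simpler constructions of symplectic realizations and local groupoids have appeared since \cite{CMS,CM,FM,Meinrenken}. They shorten the input to this proof, but we know of no proof that avoids the groupoids.

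Here we keep only the source map. Let $s:G\to A$ be a Poisson retraction of a symplectic manifold onto a lagrangian submanifold, and let $J:N\to A$ be any Poisson map from a symplectic microfold. Our main observation (Proposition \ref{prop:free}) is that every symplectic micromorphism $M\to N$ extends uniquely to a micromorphism $G\otimes M\to N$ on which $s=J$. In other words, $G\otimes M$ behaves like the free module generated by $M$. This takes one symplectic reduction to prove, and it does three jobs:
\begin{itemize}
\item extending the identity of $G$ gives the product $G\otimes G\to G$;
\item extending the unit of another monoid gives the morphism associated with a Poisson map;
\item uniqueness of extensions gives associativity, the right unit law, the compatibility of morphisms with products, and faithfulness.
\end{itemize}
It remains to see that every Poisson manifold and every monoid comes with such a map $s$, and we prove both facts in full. Apart from textbook differential geometry, we assume only the construction of the microsymplectic category. The last section, which the main theorem does not need, recovers the description by microgroupoids also given in \cite{III}.

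Several ingredients are borrowed. Proposition \ref{prop:exist} is due to Karasev and Weinstein \cite{CDW,Karasev}, and our proof of it is that of Crainic and M\u{a}rcu\c{t} \cite{CM}, shortened by working in a chart. The closest ancestor of Proposition \ref{prop:product} is the theorem of Coste, Dazord and Weinstein \cite[Chap.~III, Thm.~1.2]{CDW} that $s$ determines a local symplectic groupoid. Zakrzewski \cite{Zakrzewski} used the method of characteristics, which underlies Proposition \ref{prop:free}, to integrate complete Poisson maps, and the view of maps such as $J$ as moments of groupoid actions is found in \cite{MW}. The extraction of $s$ from the unit law and the manipulations of relations in Sections \ref{sec:back} and \ref{sec:gpd} follow \cite{III,Zakrzewski}. The Poisson structure on the core of a monoid was obtained earlier with generating functions in \cite{Zero}. What we believe to be new is the universal property, with an arbitrary microfold $M$ as a parameter, and its use in place of groupoid theory.

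\section{Preliminaries}

\subsection{Poisson geometry}

Manifolds are Hausdorff and second countable, and submanifolds are embedded. We regard a Poisson structure on $A$ as a skew map $\Pi:\Cot A\to TA$, so that $\{f,h\}=\langle df,\Pi\,dh\rangle$. The hamiltonian vector field $X_h=\Pi\,dh$ preserves $\Pi$, by the Jacobi identity. On a symplectic manifold our convention is $\iota_{X_h}\omega=dh$, and $\overline M$ stands for $(M,-\omega)$. Poisson manifolds and Poisson maps form the category $\poisson$, which is symmetric monoidal for the product of Poisson manifolds.

The functions that vanish on a lagrangian submanifold are closed under the bracket. Hence, if $V\subset\overline M\times N$ is lagrangian and $f_i\in C^\infty(M)$, $h_i\in C^\infty(N)$ satisfy $f_i(m)=h_i(n)$ on $V$ for $i=1,2$, then
\begin{equation}\label{eq:bracket}
\{f_1,f_2\}(m)=\{h_1,h_2\}(n)\qquad\text{for all }(m,n)\in V.
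\end{equation}

We use the inverse function theorem in the form familiar from the tubular neighborhood theorem: a map that sends a submanifold diffeomorphically onto a submanifold, and has invertible differential along it, is a diffeomorphism between neighborhoods of the two.

\subsection{The microsymplectic category}\label{sub:mic}

A \textbf{symplectic microfold} $[M,A]$ consists of a lagrangian submanifold $A$, the \textbf{core}, and the germ along it of an ambient symplectic manifold $M$. We often write just $M$. Maps defined on $M$ are understood as germs along $A$.

A \textbf{symplectic micromorphism} $V:[M,A]\to[N,B]$ with \textbf{core map} $\phi:B\to A$ is the germ, along $\graph\phi=\{(\phi(b),b):b\in B\}$, of a lagrangian submanifold $V\subset\overline M\times N$ that contains $\graph\phi$ and satisfies
\begin{equation}\label{eq:micro}
TV\cap(TA\times0)=0\qquad\text{along }\graph\phi.
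\end{equation}
Taking symplectic orthogonals, we see that \eqref{eq:micro} says that $V$ is transverse to $A\times N$. The intersection then has the dimension of $B$, so that, as germs,
\begin{equation}\label{eq:core}
V\cap(A\times N)=\graph\phi,\qquad TV\cap(TA\times TN)=T\graph\phi.
\end{equation}
In particular $V$ meets $A\times B$ cleanly in $\graph\phi$, which is the definition used in \cite{III}. Conversely, that condition clearly implies \eqref{eq:micro}.

We quote the following from \cite[Sections 3.3 and 4]{I}. Let $W:[N,B]\to[P,C]$ be a second micromorphism, with core map $\psi$. Near the points $(\phi\psi(c),\psi(c),c)$, the set
\[
\{(m,n,p):(m,n)\in V,\ (n,p)\in W\}
\]
is a submanifold, and forgetting $n$ embeds it in $\overline M\times P$. The image is a micromorphism $W\circ V$ with core map $\phi\circ\psi$. With this composition, and with the cartesian product as $\otimes$, one obtains a symmetric monoidal category $\Mic$, the \textbf{microsymplectic category}. Its unit object is the point $E$. The only morphism $e:E\to[M,A]$ is $A$ itself.

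Identities between germs can be tested near one core point at a time. Accordingly, when we write $(m,n)\in V$, we always mean a point close to a given point of $\graph\phi$. Since the intermediate point $n$ above depends smoothly on $(m,p)\in W\circ V$, all points produced in our arguments stay close to the corresponding core points.

\subsection{Monoids}

A \textbf{monoid} is a symplectic microfold $G$ with a micromorphism $\mu:G\otimes G\to G$ such that
\[
\mu\circ(\mu\otimes\id)=\mu\circ(\id\otimes\mu),\qquad
\mu\circ(e\otimes\id)=\id=\mu\circ(\id\otimes e).
\]
A \textbf{monoid morphism} is a micromorphism $L:G\to H$ with $L\circ\mu_G=\mu_H\circ(L\otimes L)$. The condition $L\circ e=e$ is automatic. Taking products factor by factor makes the resulting category $\Mon$ symmetric monoidal.

\section{From Poisson manifolds to monoids}

Throughout this section, $(A,\Pi)$ is a Poisson manifold of dimension $d$.

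\subsection{Strict realizations}

\begin{defn}
A \textbf{strict realization} of $A$ is a symplectic microfold $[G,A]$ with a Poisson map $s:G\to A$ that is the identity on $A$.
\end{defn}

Being a retraction, $s$ is a submersion near $A$.

\begin{prop}\label{prop:exist}
Every Poisson manifold has a strict realization.
\end{prop}

\begin{proof}
Let $s:\Cot A\to A$ be the projection. Choose a linear connection on $\Cot A$, and consider the vector field whose value at $\xi\in\Cot A$ is the horizontal lift of $\Pi\xi$. In cotangent coordinates it reads
\[
\dot x=\Pi(x)p,\qquad \dot p=O(|p|^2).
\]
It vanishes on the zero section $A$, so its flow $\Phi_t$ is defined near $A$ for $0\le t\le1$. Following \cite{CM}, we consider the closed form
\[
\omega=\int_0^1\Phi_t^*\Big(\sum_i dx^i\wedge dp_i\Big)\,dt.
\]
Trajectories that start close enough to a given point of $A$ stay in one chart. For tangent vectors $v,v'$ at such a starting point, write $T\Phi_t(v)=(u(t),w(t))$ and $T\Phi_t(v')=(u'(t),w'(t))$. Then
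\[
\omega(v,v')=\int_0^1\big(\langle w',u\rangle-\langle w,u'\rangle\big)\,dt.
\]
At a point of $A$, the component $w$ is constant and $u(t)=u(0)+t\Pi w$, whence
\[
\omega(v,v')=\langle w',u(0)\rangle-\langle w,u'(0)\rangle+\langle w',\Pi w\rangle.
\]
So $\omega$ is symplectic near $A$, and $A$ is lagrangian.

We now show that $s$ is Poisson. Along a trajectory $(x(t),p(t))$, write $\Pi$ for $\Pi(x(t))$, and let $R(t)$ be the Jacobian matrix at $x(t)$ of the vector field $y\mapsto\Pi(y)p(t)$. We have
\[
\dot u=Ru+\Pi w,\qquad \dot\Pi=R\Pi+\Pi R^{\top}.
\]
The first equation is the linearization of $\dot x=\Pi(x)p$, and it holds for $(u',w')$ too. The second says that $y\mapsto\Pi(y)p(t)$, which is the hamiltonian vector field of a linear function, preserves the Poisson structure.

Suppose that $u(1)=0$, and let $a(t)$ solve $\dot a=w-R^{\top}a$ with $a(1)=0$. Then $\Pi a$ satisfies the same differential equation and final condition as $u$, so $u=\Pi a$. Therefore
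\[
\frac{d}{dt}\langle a,u'\rangle=\langle w,u'\rangle+\langle a,\Pi w'\rangle=\langle w,u'\rangle-\langle w',u\rangle,
\]
and integration gives $\omega(v,v')=\langle a(0),u'(0)\rangle$ for every $v'$. Thus
\[
\iota_v\omega=s^*a(0),\qquad Ts(v)=\Pi\,a(0).
\]
The vectors $v$ with $u(1)=0$ form a space of dimension $d$, and $\omega$ is nondegenerate, so every covector at $x(0)$ occurs as $a(0)$. Hence $Ts(X_{s^*h})=\Pi\,dh$ for all $h\in C^\infty(A)$.
\end{proof}

\subsection{The universal property}

\begin{defn}
An \textbf{$A$-space} is a symplectic microfold $N$, with any core, together with a Poisson map $J:N\to A$. A micromorphism $V:N\to N'$ between $A$-spaces is \textbf{over $A$} if $J(n)=J'(n')$ for $(n,n')\in V$. We write $\Hom_A(N,N')$ for the set of these micromorphisms.
\end{defn}

If $N$ is an $A$-space and $M$ is any symplectic microfold, we always make $N\otimes M$ into an $A$-space \emph{through its first factor}. Composites of morphisms over $A$ are over $A$. If $V$ is over $A$, then so is $V\otimes V'$ for every micromorphism $V'$.

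\begin{prop}\label{prop:free}
Let $(G,s)$ be a strict realization of $A$. For every symplectic microfold $[M,B]$ and every $A$-space $([N,C],J)$, the \textbf{restriction} map
\[
\Hom_A(G\otimes M,N)\longrightarrow\Hom(M,N),\qquad W\longmapsto W\circ(e\otimes\id),
\]
is a bijection. In particular, taking $M=E$, there is exactly one morphism $G\to N$ over $A$.
\end{prop}

\begin{proof}
In $\overline G\times\overline M\times N$, consider
\[
K=\{(g,m,n):s(g)=J(n)\},\qquad K_0=K\cap(A\times M\times N).
\]
Since $s$ is a submersion, $K$ is a submanifold of codimension $d$, whose conormal bundle is spanned by the differentials of the functions $\hat f=J^*f-s^*f$ with $f\in C^\infty(A)$. Since $s$ and $J$ are Poisson, $\{\hat f,\hat h\}=\widehat{\{f,h\}}$. So $K$ is coisotropic, and its characteristic distribution $D$ has rank $d$.

The submanifold $K_0=\{(J(n),m,n)\}$ has codimension $d$ in $K$. Because $A$ is lagrangian, the projection identifies $K_0$ symplectically with $\overline M\times N$. In particular $TK=TK_0\oplus D$ along $K_0$. Choose a riemannian metric on $K$. The exponential map of the characteristic leaves identifies a fiberwise convex neighborhood of the zero section of $D|_{K_0}$ with a neighborhood $U$ of $K_0$ in $K$. This gives a submersive retraction
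\[
r:U\longrightarrow K_0\cong\overline M\times N
\]
with connected fibers tangent to $D$. The form induced on $U$ is closed and has kernel $D$, so it is the pullback by $r$ of the symplectic form of $K_0$.

Let $V:M\to N$ have core map $\psi$. A preimage of $V$ under restriction is precisely a micromorphism $W\subset K$ with $W\cap K_0=V$. Its core map is necessarily $c\mapsto(J(c),\psi(c))$.

\emph{Uniqueness.} If $W\subset K$ is lagrangian, then $D=TK^{\perp}\subset TW^{\perp}=TW$. So near each point of its core, $W$ is a union of local fibers of $r$. Hence $W=r^{-1}(W\cap K_0)=r^{-1}(V)$ as germs.

\emph{Existence.} The submanifold $W=r^{-1}(V)$ is isotropic of dimension $\dim V+d$, hence lagrangian, and $W\cap K_0=V$. To check \eqref{eq:micro}, let $(u,v,0)$ be tangent to $W$ at a core point, with $u\in TA$ and $v\in TB$. Tangency to $K$ gives $u=Ts(u)=TJ(0)=0$. The vector is therefore tangent to $K_0$, and so it is fixed by $Tr$. It follows that $(v,0)\in TV$, and $v=0$ by \eqref{eq:micro} for $V$.
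\end{proof}

\subsection{Construction of the product}

The next argument is the usual one by which free objects give rise to a monad \cite[Chap.~VI]{MacLane}.

\begin{prop}\label{prop:product}
A strict realization $(G,s)$ of $A$ has a unique monoid structure whose product is over $A$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:free}, there is a unique $\mu:G\otimes G\to G$ over $A$ with $\mu\circ(e\otimes\id)=\id$. The morphisms $\mu\circ(\id\otimes e)$ and $\id$ from $G$ to $G$ are both over $A$, so they are equal. The morphisms $\mu\circ(\mu\otimes\id)$ and $\mu\circ(\id\otimes\mu)$ from $G\otimes(G\otimes G)$ to $G$ are both over $A$, and their restrictions are
\[
\mu\circ\big((\mu\circ(e\otimes\id))\otimes\id\big)=\mu
\qquad\text{and}\qquad
\mu\circ(e\otimes\id)\circ\mu=\mu.
\]
So they are equal too.
\end{proof}

\begin{example}
For $\Pi=0$, take $G=\Cot A$ with its canonical form, and $M=N=G$. Then $K$ consists of the triples $(g_1,g_2,g_3)$ with $g_1$ and $g_3$ in the same fiber, and $r(g_1,g_2,g_3)=(g_2,g_3-g_1)$. The product $\mu$ is the preimage of the diagonal, that is, the graph of fiberwise addition.
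\end{example}

\section{From monoids to Poisson manifolds}\label{sec:back}

\subsection{Construction of $\Core$}

Let $([G,A],\mu)$ be any monoid. By the two unit laws, the core map of $\mu$ is the diagonal $A\to A\times A$. By the description of composition in Section \ref{sub:mic}, the left unit law says that $(a,g,g')\mapsto(g,g')$ is a diffeomorphism germ from $\mu\cap(A\times G\times G)$ onto the diagonal of $G$. Inverting it, we obtain a smooth retraction $s:G\to A$, the \textbf{source map} of the monoid, such that for $a\in A$,
\begin{equation}\label{eq:source}
(a,g,g')\in\mu\quad\Longleftrightarrow\quad g'=g\ \text{ and }\ a=s(g).
\end{equation}

\begin{prop}\label{prop:source}
There is a unique Poisson structure on $A$ for which $(G,s)$ is a strict realization. The product $\mu$ is over $A$.
\end{prop}

\begin{proof}
Let $(g_1,g_2,g_3)\in\mu$. Then $\mu\circ(\mu\otimes\id)$ relates $(s(g_1),g_1,g_2)$ to $g_3$. By associativity, there is a $k$ with $(s(g_1),k,g_3)\in\mu$, and \eqref{eq:source} gives
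\begin{equation}\label{eq:over}
s(g_1)=s(g_3)\qquad\text{for }(g_1,g_2,g_3)\in\mu.
\end{equation}
Fix a representative of $\mu$ on which this holds. For $f,h\in C^\infty(A)$, put $F=\{s^*f,s^*h\}$. By \eqref{eq:bracket}, $F(g_1)=F(g_3)$ on this representative. At the point $(s(g),g,g)$, this reads $F(s(g))=F(g)$. So if we set $\{f,h\}:=F|_A$, then
\[
s^*\{f,h\}=\{s^*f,s^*h\}
\]
on a neighborhood of $A$ that does not depend on $f$ and $h$. Since $s^*$ is injective, this is a Poisson bracket on $A$, and the only one for which $s$ is Poisson. The last assertion is \eqref{eq:over}.
\end{proof}

\begin{prop}\label{prop:morph}
Let $[G,A]$ and $[H,B]$ be monoids. A micromorphism $L:G\to H$ with core map $\phi:B\to A$ is a monoid morphism if and only if
\begin{equation}\label{eq:morph}
s_G(g)=\phi(s_H(h))\qquad\text{for }(g,h)\in L.
\end{equation}
In this case, $\phi$ is a Poisson map.
\end{prop}

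\begin{proof}
(1) Let $L$ be a monoid morphism and $(g,h)\in L$. Then $L\circ\mu_G$ relates $(s_G(g),g)$ to $h$, and hence so does $\mu_H\circ(L\otimes L)$. Thus there is a point $(h_1,h_2,h)\in\mu_H$ with $(s_G(g),h_1)\in L$. By \eqref{eq:core}, $h_1\in B$ and $\phi(h_1)=s_G(g)$. By \eqref{eq:source}, $h_1=s_H(h)$. This proves \eqref{eq:morph}.

(2) Assume \eqref{eq:morph}. For $f_1,f_2\in C^\infty(A)$, apply \eqref{eq:bracket} to the functions $s_G^*f_i$ and $s_H^*\phi^*f_i$. At the point $(\phi(b),b)$ we get $\{f_1,f_2\}(\phi(b))=\{\phi^*f_1,\phi^*f_2\}(b)$, so $\phi$ is Poisson.

Now $\phi\circ s_H$ makes $H$ into an $A$-space, and $L$, $\mu_G$ and $\mu_H$ are all over $A$. Hence $L\circ\mu_G$ and $\mu_H\circ(L\otimes L)$ belong to $\Hom_A(G\otimes G,H)$. Both restrict to $L$, by the left unit laws and $L\circ e=e$. By Proposition \ref{prop:free}, they are equal.
\end{proof}

Taking cores and core maps therefore defines a functor
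\[
\Core:\Mon\longrightarrow\poisson^{\mathrm{op}}.
\]
The superscript records the reversal of arrows, which is also present in \cite{III} but is not shown in the notation there.

\subsection{Equivalence of categories}

We can now prove the main theorem of \cite{III}.

\begin{thm}\label{thm:main}
The functor $\Core$ is an equivalence of symmetric monoidal categories between monoids in the microsymplectic category, with all monoid morphisms, and Poisson manifolds, with all Poisson maps.
\end{thm}

\begin{proof}
\emph{Objects.} Given a Poisson manifold $A$, choose a strict realization $(G,s)$ by Proposition \ref{prop:exist}, and let $Z(A)$ be the monoid of Proposition \ref{prop:product}. Since its product is over $A$, a point $(a,g,g)\in\mu$ with $a\in A$ satisfies $a=s(a)=s(g)$. So the source map of $Z(A)$ is $s$, and $\Core\,Z(A)=A$ as Poisson manifolds.

\emph{Morphisms.} Let $[G,A]$ and $[H,B]$ be monoids, and let $\phi:B\to A$ be Poisson. Proposition \ref{prop:free}, applied to the strict realization $(G,s_G)$ and the $A$-space $(H,\phi\circ s_H)$, gives exactly one micromorphism $L:G\to H$ satisfying \eqref{eq:morph}. Evaluating \eqref{eq:morph} on the core of $L$ shows that its core map is $\phi$. By Proposition \ref{prop:morph}, $L$ is the one and only monoid morphism with core map $\phi$. So $\Core$ is full and faithful.

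\emph{Tensor products.} By \eqref{eq:source}, the source map of $G\otimes H$ is $s_G\times s_H$. Hence $\Core(G\otimes H)$ is the product Poisson manifold $A\times B$, and $\Core\,E$ is the point. The core map of a tensor product of morphisms is the product of their core maps, and the symmetry, associativity and unit constraints go to those of the cartesian product. So $\Core$ is a strict symmetric monoidal functor.

Finally, since $\Core$ is full and faithful, $Z$ extends uniquely to a functor with $\Core\circ Z=\id$, and there are unique isomorphisms
\[
Z(A)\otimes Z(B)\cong Z(A\times B),\qquad E\cong Z(\mathrm{pt}),\qquad Z(\Core\,G)\cong G
\]
whose core maps are identities. All naturality and coherence diagrams for them commute, because their images under $\Core$ do. Thus $Z$ is a symmetric monoidal quasi-inverse.
\end{proof}

\section{From monoids to symplectic microgroupoids}\label{sec:gpd}

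We close by recovering the third category of \cite{III}. A \textbf{symplectic microgroupoid} is a symplectic microfold $[G,A]$ with germs of groupoid structure maps over $A$, such that the graph of the product is lagrangian in $\overline G\times\overline G\times G$. Our convention is that $gh$ is defined when $t(g)=s(h)$. These are the objects of $\MicGpd$. Its morphisms are the micromorphisms $L\subset\overline G\times H$ that are germs of subgroupoids over the graph of their core map.

\begin{prop}
Replacing a groupoid product by its graph identifies $\MicGpd$ with $\Mon$ as a symmetric monoidal category.
\end{prop}

\begin{proof}
(1) On the graph of a groupoid product, $s(g_1)=s(g_3)$ and $t(g_2)=t(g_3)$. So a tangent vector $(u_1,u_2,0)$ with $u_1,u_2\in TA$ vanishes, which is \eqref{eq:micro}. The groupoid axioms then give a monoid with source map $s$.

(2) Conversely, let $(G,\mu)$ be a monoid, and let $t$ be the source map of the opposite monoid. For $(g_1,g_2,g_3)\in\mu$, associativity applied to $(g_1,t(g_1),g_2)$ gives a $k$ with $(t(g_1),g_2,k)\in\mu$, so $t(g_1)=s(g_2)$. Thus $\mu$ projects to $G\times_{t,s}G$, and both have dimension $3\dim A$. By \eqref{eq:core}, this projection has injective differential along the core. So $\mu$ is the graph of a smooth product on $G\times_{t,s}G$. By the monoid axioms, \eqref{eq:over} and its analogue for $t$, this product satisfies the axioms of a category.

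The map $(g,h)\mapsto(g,gh)$ from $G\times_{t,s}G$ to $G\times_{s,s}G$ fixes each point $(a,a)$ with $a\in A$. Its differential there is injective, because $ah=h$ for $h\in s^{-1}(a)$. So it is a diffeomorphism germ, and $gg'=s(g)$ has a unique solution $g'$, which is smooth in $g$. This is a two-sided inverse, since $g=g(g'g'')=(gg')g''=g''$. Hence $\mu$ comes from a unique microgroupoid.

(3) A morphism in $\MicGpd$ satisfies \eqref{eq:morph}, so it is a monoid morphism. Conversely, let $L$ be a monoid morphism with core map $\phi$. By \eqref{eq:morph} and its analogue for $t$, the source and target maps of $G\times H$ retract $L$ onto $\graph\phi$. The identity $L\circ\mu_G=\mu_H\circ(L\otimes L)$ shows that $L$ is closed under products. The construction of inverses in (2) uses only the smooth category structure, so it applies to $L$ and shows that $L$ is closed under inversion.

Composition and tensor products are given by the same formulas in the two categories.
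\end{proof}

\begin{thebibliography}{99}

\bibitem{CMS} A. Cabrera, I. M\u{a}rcu\c{t} and M. A. Salazar, \emph{On local integration of Lie brackets}, J. Reine Angew. Math. \textbf{760} (2020), 267--293.

\bibitem{Cattaneo} A. S. Cattaneo, \emph{On the integration of Poisson manifolds, Lie algebroids, and coisotropic submanifolds}, Lett. Math. Phys. \textbf{67} (2004), 33--48.

\bibitem{Zero} A. S. Cattaneo, B. Dherin and A. Weinstein, \emph{Cotangent microbundle category, I}, arXiv:0712.1385.

\bibitem{I} A. S. Cattaneo, B. Dherin and A. Weinstein, \emph{Symplectic microgeometry I: micromorphisms}, J. Symplectic Geom. \textbf{8} (2010), 205--223; arXiv:0905.3574.

\bibitem{II} A. S. Cattaneo, B. Dherin and A. Weinstein, \emph{Symplectic microgeometry II: generating functions}, Bull. Braz. Math. Soc. \textbf{42} (2011), 507--536; arXiv:1103.0672.

\bibitem{III} A. S. Cattaneo, B. Dherin and A. Weinstein, \emph{Symplectic microgeometry III: monoids}, J. Symplectic Geom. \textbf{11} (2013), 319--341; arXiv:1109.4789.

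\bibitem{CDW} A. Coste, P. Dazord and A. Weinstein, \emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep. Math. (Lyon) \textbf{2A} (1987), 1--62.

\bibitem{CM} M. Crainic and I. M\u{a}rcu\c{t}, \emph{On the existence of symplectic realizations}, J. Symplectic Geom. \textbf{9} (2011), 435--444; arXiv:1009.2085.

\bibitem{FM} P. Frejlich and I. M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac geometry}, Math. Z. \textbf{289} (2018), 171--200; arXiv:1602.02700.

\bibitem{Karasev} M. V. Karasev, \emph{Analogues of the objects of Lie group theory for nonlinear Poisson brackets}, Math. USSR Izv. \textbf{28} (1987), 497--527.

\bibitem{MacLane} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{Meinrenken} E. Meinrenken, \emph{Poisson geometry from a Dirac perspective}, Lett. Math. Phys. \textbf{108} (2018), 447--498; arXiv:1612.00559.

\bibitem{MW} K. Mikami and A. Weinstein, \emph{Moments and reduction for symplectic groupoids}, Publ. RIMS Kyoto Univ. \textbf{24} (1988), 121--140.

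\bibitem{Zakrzewski} S. Zakrzewski, \emph{Quantum and classical pseudogroups, I and II}, Comm. Math. Phys. \textbf{134} (1990), 347--370 and 371--395.

\end{thebibliography}

\end{document}
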